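# Optimal regret in bandits and reinforcement learning with unknown noise distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner making sequential decisions collects observations that share a mean structure but differ in their noise levels. Inverse-variance weighting gives optimal regret in such problems, but with general function approximation it has required the variances to be revealed or modelled. We show that neither is necessary, by constructing weights from past squared residuals that can replace the true ones. For contextual bandits with eluder dimension $d$ and total variance $\Lambda$, this closes the gap between the known upper bound $d\sqrt\Lambda$ and the lower bound $\sqrt{d\Lambda}$. For episodic reinforcement learning, it gives the optimal dependence on the horizon under Bellman completeness and bounded Bellman eluder dimension alone. It also determines the minimax regret, up to logarithmic factors and lower-order terms, of average-reward and shortest path problems with linear dynamics.

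## 1 Introduction

In many applications, data are collected by the same procedure that learns from them. A recommender system chooses which items to show, a clinical protocol chooses treatments, and a controller chooses which states to visit. Some of the resulting observations are nearly deterministic, while others are very noisy. In reinforcement learning the noise is typically far below its worst-case level, since the variances along a whole trajectory add up to the variance of a single return.

The usual remedy is to weight each observation by its inverse variance. With general function classes, optimal guarantees for this approach assume that the variances are revealed, or that the learner can model second moments as well as means. Whether the same guarantees are possible with a model for the means alone has been an open problem. Its simplest form is the gap of $\sqrt d$ for contextual bandits left by Jia et al. (2024) and Pacchiano (2025).

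In this paper we answer the question affirmatively. Our starting point is the work of Levin, Lodhia and Levina (2019) on networks with a shared expectation. They estimate each network's noise level from its squared residuals, weight by the inverse, and recover the rate available with known noise levels. They have many edges per unknown variance, whereas we have one observation, so our variances cannot be estimated consistently. We show that the estimates need only satisfy two families of inequalities, and that both can be enforced on every sample path.

The table gives leading terms, without logarithmic factors. Here $\beta$ is the log-cardinality of the function class, $K$ the number of episodes, $H$ their length, $T$ the number of steps, and $B$ a bound on the values. For linear models of dimension $D$, both $d$ and $\beta$ are of order $D$.

| Problem | Best earlier bound known to us | This paper | Lower bound |
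|---|---|---|---|
| Contextual bandit | $d\sqrt{\beta\Lambda}$ | $\sqrt{d\beta\Lambda}$ | $\sqrt{d\Lambda}$ |
| Episodic, Bellman complete | $H\sqrt{d\beta K}$ | $\sqrt{d\beta HK}$ | $D\sqrt{HK}$ (linear) |
| Average reward, linear | $D^{3/2}B\sqrt T$ | $D\sqrt{BT}$ | $D\sqrt{BT}$ |
| Shortest path, linear | $D^{7/2}B\sqrt K$ | $DB\sqrt K$ | $DB\sqrt K$ |

For linear bandits with unknown variances, Zhang et al. (2021) gave variance-dependent bounds, and Zhao et al. (2023) obtained the optimal one using self-normalized vector martingales. For general classes, Jia et al. (2024), Pacchiano (2025) and Ye et al. (2025) have leading terms linear in $d$. The last two papers obtain $\sqrt d$ when the variances are revealed. We match that rate without this information.

For episodic problems, the earlier bound in the table is due to Zanette et al. (2020) for linear classes and to Jin, Liu and Miryoosefi (2021) in general. The optimal horizon dependence was obtained for linear Markov decision processes (MDPs) by He et al. (2023), and for certain general classes by Agarwal, Jin and Zhang (2023) and Zhao, He and Gu (2024). These results use models for the conditional first and second moments of arbitrary value functions. Wang et al. (2024) prove bounds in terms of the variance of the return by modelling its whole distribution. We need only the structural assumptions of Jin et al. (2021).

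The earlier average-reward bound is that of Wei et al. (2021), and He, Zhong and Yang (2024) treat general classes. The shortest path bound is that of Chen, Jain and Luo (2022), the best we know without polynomial dependence on hitting times or the minimum cost. We handle both problems with one argument.

Several of our tools are borrowed. The variance estimates use defensive forecasting (Vovk, Takemura and Shafer 2005), and their guarantee is a one-sided form of online moment multicalibration (Gupta et al. 2022). The tests are betting tests (Waudby-Smith and Ramdas 2024), with weights capped in the spirit of Zhang et al. (2021). Lemma 1 adapts the counting argument of Russo and Van Roy (2013). Our comparisons between variances of value functions build on Azar, Osband and Munos (2017) and Chen et al. (2022).

Section 2 sets up a model covering all of these problems. Section 3 identifies what the weights must satisfy, and Section 4 constructs them from data. Section 5 derives the regret bounds, and Section 6 discusses limitations. Proofs are in the appendices.

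## 2 Problem Setup and Notation

Write $[n]=\{1,\dots,n\}$ and $u_-=\max\{-u,0\}$. The letter $C$ denotes universal constants, and $\tilde O$ hides logarithmic factors. There are $T\ge2$ rounds and a filtration $(\mathcal H_t)$, with conditional mean $\mathbb E_t$ and variance $\operatorname{Var}_t$.

In round $t$ the learner sees an $\mathcal H_t$-measurable point $z_t$. Then, for each hypothesis $f$ in a finite set $\mathcal F$, it sees an $\mathcal H_{t+1}$-measurable *residual*
$$\delta_t(f)=e_f(z_t)+\xi_t(f)\in[-1,1],\qquad \mathbb E_t\xi_t(f)=0 .$$
The mean residual $e_f$ is a fixed, unknown function with values in $[-1,1]$. The noise is otherwise arbitrary. We make two assumptions.

* **Realizability.** Some $f^*\in\mathcal F$ has $\|e_{f^*}\|_\infty\le1/T$.
* **Completeness.** A known finite class $\mathcal G$ contains, for every $f$, a function $g_f$ with $\|g_f-e_f\|_\infty\le1/T$.

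Fix a failure probability $p\in(0,1)$ and a number $\beta\ge10\log(2|\mathcal F||\mathcal G|T/p)$. Put $\ell=1+\log T$ and
$$\Lambda_n=\sum_{t\le n}\operatorname{Var}_t\delta_t(f^*),\qquad \Gamma_t(f)=\sum_{s<t}\big(\xi_s(f)-\xi_s(f^*)\big)^2 .$$

### 2.1 Motivating Examples

In each example, $z=(x,a)$ consists of a state and an action. The action set is finite, but its size does not enter our bounds.

**Example 1 (Contextual bandits).** The contexts $x_t$ are arbitrary. The reward $r_t\in[0,1]$ has conditional mean $m(z_t)$, and its law may otherwise be chosen by an adversary who sees the action. The class $\mathcal F$ consists of $[0,1]$-valued functions, one of which is uniformly within $1/T$ of $m$. Take $\delta_t(f)=f(z_t)-r_t$ and $\mathcal G=\mathcal F-\mathcal F$.

**Example 2 (Episodic reinforcement learning).** There are $K$ episodes of an MDP with $H$ steps and arbitrary initial states. Rewards are nonnegative and total at most $1$ in each episode. Write $V^\pi_h$ and $V^*_h$ for the value of a policy $\pi$ and the optimal value.

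The learner has classes $\mathcal F_1,\dots,\mathcal F_H$, each containing at most $N$ functions with values in $[-1,1]$, and $\mathcal F_{H+1}=\{0\}$. For $f=(f_1,\dots,f_H)$, let
$$V_{f,h}(x)=\max_a f_h(x,a),\qquad \mathcal T_hf_{h+1}(z)=\mathbb E[r_h+V_{f,h+1}(x_{h+1})\mid z_h=z].$$
*Bellman completeness* means that each $\mathcal T_hf_{h+1}$ is uniformly within $1/(KH)$ of an element of $\mathcal F_h$. Choosing such elements backwards from $h=H$ defines $f^*$, with $\|V_{f^*,1}-V_1^*\|_\infty\le1/K$.

Each step $h$ is an instance of our model, with $T=K$, hypotheses $(f_h,f_{h+1})$, $\mathcal G=(\mathcal F_h-\mathcal F_h)/3$ and
$$\delta_{k,h}(f)=\tfrac13\big(f_h(z_{k,h})-r_{k,h}-V_{f,h+1}(x_{k,h+1})\big).$$
Here $e_{f,h}=(f_h-\mathcal T_hf_{h+1})/3$, and we take $\beta=10\log(2N^4KH/p)$.

**Example 3 (One long trajectory).** A stationary MDP has rewards $r(z)\in[-1,1]$ and a known clock $\tau(x)\in[0,1]$. Suppose that
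$$Q^*(z)+J^*\tau(x)=r(z)+\mathbb E[V^*(x')\mid z],\qquad V^*(x)=\max_aQ^*(x,a),$$
where $x'$ is the next state and $|Q^*|,|J^*|\le B$ for a known $B\ge1$. Hypotheses are pairs $f=(Q_f,J_f)$ obeying the same bounds, one of them uniformly within $1/T$ of $(Q^*,J^*)$. With $V_f=\max_aQ_f$, $r_t=r(z_t)$ and $\tau_t=\tau(x_t)$, take
$$\delta_t(f)=\big(Q_f(z_t)+J_f\tau_t-r_t-V_f(x_{t+1})\big)/(4B),$$
and assume completeness. The choice $\tau\equiv1$ gives the *average-reward* problem with optimal gain $J^*$.

In the *stochastic shortest path* problem, the learner pays costs $-r(z)\in[c_{\min},1]$, with $c_{\min}>0$, until it reaches a goal. From the goal it returns to $x_1$ at no cost. Here $\tau$ is the indicator of the goal, $-Q^*$ is the optimal expected cost to reach the goal, and $J^*=V^*(x_1)$.

Infinite classes are handled in all three examples by passing to nets in the supremum norm.

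### 2.2 Measuring Complexity

Let $\Phi$ be a class of functions and $\mathcal M$ a family of probability measures, and write $\mu\phi=\int\phi\,d\mu$. The *eluder dimension* of $(\Phi,\mathcal M)$ at scale $1/T$ is the largest length of a sequence $(\phi_j,\mu_j)$ in $\Phi\times\mathcal M$ such that, for some $\alpha\ge1/T$,
$$\sum_{i<j}(\mu_i\phi_j)^2\le\alpha^2<(\mu_j\phi_j)^2\quad\text{for all }j.$$
Throughout, $d\ge1$ bounds this dimension for $\Phi=\{e_f\}$ and the family of point masses. In Example 1, the dimension of Russo and Van Roy (2013) is such a bound.

In Example 2, $d$ must be a bound at every step $h$. There we allow either the point masses or the laws of $z_h$ under the greedy policies of the hypotheses. This is the Bellman eluder dimension of Jin et al. (2021).

## 3 Methods and Theoretical Results

In this section we take the variance estimates as given. Section 4 constructs them.

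### 3.1 Selecting observation weights

A *forecast* is a sequence of $\mathcal H_t$-measurable numbers $v_t\in[1/T,1]$. For a forecast $v$, a function $g\in\mathcal G$ and $b\in[T]$, define
$$\lambda_t=\frac{g(z_t)}{v_t+b|g(z_t)|}.\tag{1}$$
When $g(z_t)$ is small, this is the inverse-variance weight $g(z_t)/v_t$ for detecting a mean residual $g$. The second term in the denominator ensures that $|\lambda_t|\le1/b$.

**Definition 1.** A forecast is *adequate* on a sample path if, for all $n\le T$, $g\in\mathcal G$ and $b\in[T]$,
$$\sum_{t\le n}v_t\le3\sum_{t\le n}\delta_t(f^*)^2+7\beta,\tag{2}$$
$$\sum_{t\le n}\lambda_t^2\delta_t(f^*)^2\le3\sum_{t\le n}\lambda_t^2v_t+4\beta.\tag{3}$$

Thus the forecast must not overstate the total noise, and must not understate the noise seen by any one weighted sum. The true conditional second moments, raised to at least $1/T$, are adequate with high probability by Appendix A. An adequate forecast need not be close to them in any individual round.

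### 3.2 Weighted residual tests

Fix a family $\mathcal V$ of at most $|\mathcal F|$ forecasts. A hypothesis $f$ *passes* on an interval $I\subseteq[T]$ if, for every $v\in\mathcal V$, $g\in\mathcal G$ and $b\in[T]$,
$$\sum_{t\in I}\lambda_t\delta_t(f)\le\frac1{100}\sum_{t\in I}\lambda_t^2\delta_t(f)^2+400\beta.\tag{4}$$
It is *plausible at time $t$* if $[t-1]$ can be cut into two intervals, possibly empty, on each of which it passes. We measure errors by
$$\psi_b(y,v)=\frac{y^2}{v+b|y|}.$$

**Proposition 1.** *With probability at least $1-p/4$, both of the following hold.*

*(a) If $f$ fails on $I$, then $\sum_{t\in I}|e_f(z_t)|>1$. In particular, $f^*$ passes on every interval.*

*(b) If $v\in\mathcal V$ is adequate and $f$ is plausible at time $t$, then for all $b\in[T]$,*
$$\sum_{s<t}\psi_b\big(e_f(z_s),v_s\big)\le C\big(\beta+\Gamma_t(f)/b^2\big).$$

The proof is in Appendix B.1. By the Cauchy–Schwarz inequality, such a bound also controls unweighted errors:
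$$\sum_s\psi_b(y_s,v_s)\le\gamma\quad\Longrightarrow\quad\sum_s|y_s|\le\Big(\gamma\sum_sv_s\Big)^{1/2}+b\gamma.\tag{5}$$

### 3.3 From past fit to future error

In Proposition 1(b), one forecast serves all hypotheses. This is what yields $\sqrt d$ instead of $d$ in the next lemma, which is proved in Appendix B.2.

**Lemma 1.** *Suppose $(\Phi,\mathcal M)$ has eluder dimension at most $d$ and the functions in $\Phi$ are bounded by $1$. For $t\le n\le T$, let $\phi_t\in\Phi$, $\mu_t\in\mathcal M$ and $v_t>0$, and put $U=\sum_{t\le n}v_t$. If $b,\gamma\ge1$ and $\sum_{s<t}\psi_b(\mu_s\phi_t,v_s)\le\gamma$ for every $t\le n$, then*
$$\sum_{t\le n}|\mu_t\phi_t|\le C\ell\big(\sqrt{d\gamma U}+db\gamma\big).$$

## 4 Estimating the Noise Levels

Since $f^*$ is unknown, we build one forecast from the squared residuals of each $f\in\mathcal F$, and let $\mathcal V$ consist of all of them.

Fix $f$. We maintain positive numbers $W_0$ and $W_{g,b}$, for $g\in\mathcal G$ and $b\in[T]$, all initially $1$. After seeing $z_t$, form
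$$S_t(v)=\sum_{g,b}W_{g,b}\left(\frac{g(z_t)}{v+b|g(z_t)|}\right)^2-W_0 .$$
Let $v_t$ be the smallest $v\in[1/T,1]$ with $S_t(v)\le0$, or $1$ if there is none. After seeing the residual, put $q_t=\max\{\delta_t(f)^2,1/T\}$ and update
$$W_{g,b}\leftarrow W_{g,b}\big(1+\tfrac12\lambda_t^2(q_t-v_t)\big),\qquad W_0\leftarrow W_0\big(1-\tfrac12(q_t-v_t)\big),$$
with $\lambda_t$ as in (1). A function $g$ whose weighted sum has been noisier than forecast gains influence, and raises later forecasts where $|g|$ is large.

**Lemma 2.** *The forecast built from $f^*$ is adequate on every sample path.*

Combining this with Section 3 gives our general bound. Both results are proved in Appendix B.3.

**Theorem 1.** *With probability at least $1-p/2$, the conclusions of Proposition 1 hold, and so does the following. For every $n\le T$ and every sequence $f_1,\dots,f_n$ with $f_t$ plausible at time $t$, the quantities*
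$$R=\sum_{t\le n}|e_{f_t}(z_t)|,\qquad A=\max_{t\le n}\sum_{s<t}|e_{f_t}(z_s)|,\qquad\Gamma=\max_{t\le n}\Gamma_t(f_t)$$
*satisfy*
$$R+A\le C\ell\big(\sqrt{d\beta\Lambda_n}+d\sqrt{\beta\Gamma}+d\beta\big).$$

**Remark 1.** The term involving $\Gamma$ accounts for hypotheses whose noise differs from that of $f^*$. It vanishes for bandits. In reinforcement learning we will show that $\Gamma\le C(R+A+\beta)$, so it affects only lower-order terms.

## 5 Optimal Regret with Estimated Weights

Each algorithm below acts greedily with respect to the most optimistic hypothesis that passes the tests. If none passes, it uses an arbitrary hypothesis.

In Example 1, choose $(f_t,a_t)$ to maximize $f(x_t,a)$ over all actions and all $f$ that pass on $[t-1]$.

**Theorem 2.** *In Example 1, let $\Lambda=\sum_{t\le T}\operatorname{Var}_tr_t$. With probability at least $1-p$,*
$$\sum_{t\le T}\Big(\max_am(x_t,a)-m(z_t)\Big)\le C\ell\big(\sqrt{d\beta\Lambda}+d\beta\big).$$

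*Proof.* Since $f^*$ passes, the $t$-th summand is at most $1/T+e_{f_t}(z_t)$. The noise $\xi_t(f)=m(z_t)-r_t$ does not depend on $f$, so Theorem 1 applies with $\Gamma=0$. ∎

In Example 2, let $\mathcal C_k$ be the set of $f$ such that $(f_h,f_{h+1})$ passes on $[t]$ for every $h$ and every $t<k$. Choose $f^k\in\mathcal C_k$ to maximize $V_{f,1}(x_{k,1})$, and play a deterministic greedy policy $\pi_k$ for $f^k$.

**Theorem 3.** *In Example 2, let $\Lambda\le K/4$ be the sum over episodes of the variance of the return of $\pi_k$ from $x_{k,1}$. With probability at least $1-p$,*
$$\sum_{k\le K}\big(V_1^*-V_1^{\pi_k}\big)(x_{k,1})\le C\ell\sqrt{d\beta H\Lambda}+C\ell^2d^2H^2\beta .$$

In Example 3, proceed in epochs. At the start $t_0$ of an epoch, choose $f$ to maximize $J_f$ among the hypotheses that pass on $[t]$ for all $t<t_0$. Act greedily for $Q_f$, and end the epoch after the first round $t$ such that $f$ fails on $[t_0,t]$.

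**Theorem 4.** *In Example 3, let $L_n=\sum_{t\le n}|J^*\tau_t-r_t|$. With probability at least $1-p$, for all $n\le T$,*
$$\sum_{t\le n}(J^*\tau_t-r_t)\le C\ell\sqrt{d\beta BL_n}+C\ell^2d^2B\beta .$$

These theorems are proved in Appendices B.4 and B.5.

Call an MDP *linear of dimension $D$* if the mean reward, and $\mathbb E[V(x')\mid z]$ for every bounded $V$, lie in a known $D$-dimensional space of functions of $z$. For shortest paths this is required only outside the goal. The following consequence is proved in Appendix B.6.

**Corollary 1.** *For linear MDPs of dimension $D$, the following regret bounds are attained with probability at least $1-p$.*

*(a) $\tilde O(D\sqrt{HK}+D^3H^2)$ over $K$ episodes with rewards in $[0,1/H]$.*

*(b) $\tilde O(D\sqrt{BT}+D^3B)$ for average reward, with rewards in $[0,1]$.*

*(c) $\tilde O(DB\sqrt K+D^3B)$ over $K$ shortest path episodes, with only logarithmic dependence on $1/c_{\min}$.*

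**Remark 2 (Optimality).** Jia et al. (2024) show that regret of order $\sqrt{d\Lambda}+d$ is unavoidable in Example 1, provided this quantity is at most the square root of $T$ times the number of actions. Theorem 2 is therefore optimal in $d$ and $\Lambda$.

For large $K$ or $T$, the lower bounds $\Omega(D\sqrt{HK})$, $\Omega(D\sqrt{BT})$ and $\Omega(DB\sqrt K)$ are due to Zhou, Gu and Szepesvári (2021), Wu, Zhou and Gu (2022) and Min et al. (2022), respectively. They were stated for linear mixture models. Each construction has at most two possible states at any step and transition probabilities affine in the action, so it is also a linear MDP of dimension $D+O(1)$. Hence the leading terms in Corollary 1 are minimax optimal up to logarithms, and those in Theorems 3 and 4 cannot be improved in general.

The larger episodic lower bound of Zanette et al. (2020) allows reward noise of unit scale at every step. It does not apply to returns in $[0,1]$.

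## 6 Summary and Discussion

We have shown that weights built from squared residuals can replace the true inverse variances, even with one observation per variance. This removes the need for a noise model from optimal regret bounds in bandits and reinforcement learning.

Our results concern statistical efficiency. The procedures enumerate the function class, and we do not claim that they run in polynomial time for linear models. We also do not claim that the lower-order terms in Theorems 3 and 4 are optimal, and Theorem 4 requires a known bound $B$. Removing these limitations, and allowing heavy-tailed rewards, are natural next steps.

## Appendix A Martingale Inequalities

Let $Y_t$ be $\mathcal H_{t+1}$-measurable. Each inequality below holds with probability at least $1-e^{-\beta}$, simultaneously for all partial sums starting at a given round.

If $\mathbb E_tY_t=0$, $|Y_t|\le2$ and $0<\eta\le1/4$, then
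$$\sum Y_t\le\eta\sum Y_t^2+\beta/\eta,\tag{6}$$
$$\sum Y_t\le\eta\sum\mathbb E_tY_t^2+\beta/\eta.\tag{7}$$
If $Y_t\in[0,1]$, then
$$\sum Y_t\le2\sum\mathbb E_tY_t+\beta,\qquad\sum\mathbb E_tY_t\le2\sum Y_t+2\beta.\tag{8}$$

All four follow from Ville's maximal inequality for nonnegative supermartingales. For (6) and (7), use $e^{y-y^2}\le1+y$ and $e^y\le1+y+y^2$ on $[-1/2,1/2]$. For (8), use $e^y\le1+2y$ and $e^{-y}\le1-y/2$ on $[0,1]$.

For each instance of the model, we use at most $100(|\mathcal F||\mathcal G|T)^3$ such events. By the choice of $\beta$, their total failure probability is below $p/4$, or $p/(4H)$ per step in Example 2.

## Appendix B Proofs and Technical Results

The function $\psi_b(y,v)$ is increasing in $|y|$, decreasing in $v$, and $1$-Lipschitz in $y$. We use these facts without comment.

### B.1 Proof of Proposition 1 (Weighted residual tests)

Apply (6) with $\eta=1/200$ to $\pm\lambda_t\xi_t(f)$, for all $f,v,g,b$ and all starting rounds. Abbreviate $\delta_t=\delta_t(f)$ and $e_t=e_f(z_t)$. Since $\xi_t(f)^2\le2\delta_t^2+2e_t^2$ and $|\lambda_te_t|\le1$, every interval $I$ satisfies
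$$\Big|\sum_I\lambda_t\delta_t-\sum_I\lambda_te_t\Big|\le\frac1{100}\sum_I\lambda_t^2\delta_t^2+\frac1{100}\sum_I|\lambda_te_t|+200\beta.\tag{9}$$
If (4) fails, then (9) gives $1.01\sum_I|e_t|>200\beta$. This proves (a), since $\sum_t|e_{f^*}(z_t)|\le1$.

For (b), use the adequate forecast $v$ and $g=g_f$. All sums below run over $s<t$. Adding (4) and (9) over the two intervals gives
$$\sum\lambda_se_s\le\frac1{50}\sum\lambda_s^2\delta_s^2+\frac1{100}\sum|\lambda_se_s|+1200\beta.\tag{10}$$
Put $\Psi=\sum\lambda_sg(z_s)=\sum\psi_b(g(z_s),v_s)$. Then
$$\sum\lambda_se_s\ge\Psi-1,\qquad\sum\lambda_s^2e_s^2\le\sum|\lambda_se_s|\le\Psi+1,\qquad\sum\lambda_s^2v_s\le\Psi .$$
Decompose $\delta_s=\delta_s(f^*)+e_s-e_{f^*}(z_s)+(\xi_s(f)-\xi_s(f^*))$. By (3) and $|\lambda_s|\le1/b$,
$$\sum\lambda_s^2\delta_s^2\le4\big[(3\Psi+4\beta)+(\Psi+1)+1+\Gamma_t(f)/b^2\big].$$
Substituting in (10) yields $\Psi\le0.33\,\Psi+C(\beta+\Gamma_t(f)/b^2)$. Finally, $\sum\psi_b(e_s,v_s)\le\Psi+1$. ∎

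### B.2 Proof of Lemma 1 (Counting large errors)

Fix $\alpha\in[1/T,1]$. Let $M=M(\alpha)$ be the number of $t\le n$ with $|\mu_t\phi_t|>\alpha$, and suppose $M>0$. At least $M/2$ of these indices have $v_t\le\bar v:=2U/M$.

Take those indices in increasing order. Place $t$ in the first bin whose current members $s$ satisfy $\sum_s(\mu_s\phi_t)^2\le\alpha^2$, opening a new bin if necessary. By the definition of eluder dimension, each bin has at most $d$ members.

If a bin rejects $t$, then, summing over its members,
$$\sum_s\psi_b(\mu_s\phi_t,v_s)\ge\sum_s\frac{\min\{(\mu_s\phi_t)^2,\alpha^2\}}{\bar v+b\alpha}\ge\frac{\alpha^2}{\bar v+b\alpha}.$$
There are therefore at most $1+\gamma(\bar v+b\alpha)/\alpha^2$ bins, so
$$M\le2d+2d\gamma\,\frac{2U/M+b\alpha}{\alpha^2}.$$
For $y=M\alpha$, this implies $y\le4db\gamma+4d\gamma U/y$. Hence $y\le Y:=4db\gamma+2\sqrt{d\gamma U}$, and
$$\sum_t|\mu_t\phi_t|=\int_0^1M(\alpha)\,d\alpha\le1+Y\log T.\qquad∎$$

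### B.3 Proofs of Lemma 2 and Theorem 1 (Estimated weights)

*Proof of Lemma 2.* In round $t$, the total $W_0+\sum W_{g,b}$ changes by $S_t(v_t)(q_t-v_t)/2$. If $S_t(v_t)>0$, then $v_t=1\ge q_t$. If $S_t(v_t)<0$, then continuity of $S_t$ forces $v_t=1/T\le q_t$. Thus the total never increases, and every $W$ stays at most $1+|\mathcal G|T\le e^\beta$.

For $y,y'\in[0,1]$,
$$\log\Big(1+\frac{y-y'}2\Big)\ge\frac{y-y'}2-\frac{(y-y')^2}4\ge\frac{y-3y'}4 .$$
Applying this to the factors of $W_0$ and $W_{g,b}$ gives
$$\sum_{t\le n}(v_t-3q_t)\le4\beta,\qquad\sum_{t\le n}\lambda_t^2(q_t-3v_t)\le4\beta .$$
Since $\delta_t(f^*)^2\le q_t\le\delta_t(f^*)^2+1/T$, inequalities (2) and (3) follow. ∎

*Proof of Theorem 1.* Let $v$ be the forecast built from $f^*$. By (2) and (8), $\sum_{t\le n}v_t\le C(\Lambda_n+\beta)$. Choose
$$b=\max\Big\{1,\Big\lceil\sqrt{\Gamma/(16\beta)}\Big\rceil\Big\}.\tag{11}$$
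Since $\Gamma\le16T$, we have $b\in[T]$. Also $\Gamma/b^2\le16\beta$ and $b\beta\le\beta+\sqrt{\beta\Gamma}$. This choice may depend on the data, because Proposition 1 holds for all $b$ at once.

That proposition gives $\sum_{s<t}\psi_b(e_{f_t}(z_s),v_s)\le C\beta$ for every $t\le n$. Lemma 1 now bounds $R$, and (5) bounds $A$. ∎

### B.4 Proof of Theorem 3 (Episodic problems)

Let $\mathbb E^k$ denote expectation given the past and the initial state of episode $k$. When it is applied to a quantity involving a generic $f$, we hold $f$ fixed and substitute any data-dependent hypothesis afterwards. Let $v_{k,h}$ be the forecast built from $f^*$ at step $h$.

We work on the event that Proposition 1 holds at every step, so that $f^*\in\mathcal C_k$ for all $k$. We also require (8), along the episodes and for all $h$, $b$ and $(f_h,f_{h+1})$, for the $[0,1]$-valued variables
$$v_{k,h},\quad\delta_{k,h}(f^*)^2,\quad\tfrac1{16}\big(\xi_{k,h}(f)-\xi_{k,h}(f^*)\big)^2,\quad\psi_b(e_{f,h}(z_{k,h}),v_{k,h}),\quad|e_{f^k,h}(z_{k,h})| .$$
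This event has probability at least $1-p$. Define
$$\rho_k=(V_{f^k,1}-V_1^{\pi_k})(x_{k,1}),\qquad\bar e_{k,h}(f)=\mathbb E^k|e_{f,h}(z_{k,h})|,$$
$$R=\sum_k|\rho_k|,\qquad A=\max_k\sum_{t<k}\sum_h\bar e_{t,h}(f^k).$$
By optimism, the regret is at most $R+1$.

*Step 1: Comparing the noise of different hypotheses.* Fix $k$ and $f\in\mathcal C_k$, and suppress $k$ in the trajectory. Put $X_h=(V_{f,h}-V_h^{\pi_k})(x_h)$, so that $|X_h|\le2$ and $X_{H+1}=0$. The Bellman equation for $\pi_k$ gives
$$u_h:=X_h-\mathbb E[X_{h+1}\mid z_h]=\big(V_{f,h}(x_h)-f_h(z_h)\big)+3e_{f,h}(z_h).$$
The first term on the right is nonnegative. It vanishes for $f=f^k$, whence
$$\rho_k=3\sum_h\mathbb E^ke_{f^k,h}(z_h).\tag{12}$$
For general $f\in\mathcal C_k$, optimism gives $\mathbb E^k\sum_hu_h=X_1\le\rho_k$. Since $|u|=u+2u_-$,
$$\mathbb E^k\sum_h|u_h|\le\rho_k+6\sum_h\bar e_{k,h}(f).$$
Moreover, $\operatorname{Var}(X_{h+1}\mid z_h)\le\mathbb E[X_{h+1}^2\mid z_h]-X_h^2+4|u_h|$. Telescoping yields
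$$\mathbb E^k\sum_h\operatorname{Var}(X_{h+1}\mid z_h)\le4\rho_k+24\sum_h\bar e_{k,h}(f).\tag{13}$$

Let $\omega_h=r_h+V^{\pi_k}_{h+1}(x_{h+1})-V^{\pi_k}_h(x_h)$. These martingale differences do not depend on $f$, and $\mathbb E^k\sum_h\omega_h^2$ is the variance of the return. Furthermore,
$$-3\xi_{k,h}(f)=\omega_h+X_{h+1}-\mathbb E[X_{h+1}\mid z_h].$$
Apply (13) to $f$ and to $f^*$, noting that $\sum_h\bar e_{k,h}(f^*)\le1/K$. We obtain
$$\sum_{k,h}\mathbb E^k\delta_{k,h}(f^*)^2\le C(\Lambda+R+1),\tag{14}$$
$$\sum_h\mathbb E^k\big(\xi_{k,h}(f)-\xi_{k,h}(f^*)\big)^2\le C\Big(|\rho_k|+\sum_h\bar e_{k,h}(f)+\frac1K\Big).\tag{15}$$

*Step 2: Applying the tests.* The sets $\mathcal C_k$ decrease, so (15) applies to $f^k$ in every earlier episode. By (8),
$$\Gamma:=\max_{k,h}\Gamma_{k,h}(f^k)\le C(R+A+\beta).$$
Put $\bar v_{k,h}=\mathbb E^kv_{k,h}$ and $U_h=\sum_k(v_{k,h}+\bar v_{k,h})$. By (2), (8) and (14),
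$$\sum_hU_h\le C(\Lambda+R+H\beta).$$
Choose $b$ by (11). For all $k$ and $h$,
$$\sum_{t<k}\psi_b\big(e_{f^k,h}(z_{t,h}),v_{t,h}\big)\le C\beta,\qquad\sum_{t<k}\psi_b\big(\bar e_{t,h}(f^k),\bar v_{t,h}\big)\le C\beta.\tag{16}$$
The first bound is Proposition 1(b). The second follows from the first by (8) and the Cauchy–Schwarz inequality in the form $\psi_b(\mathbb E|y|,\mathbb Ev)\le\mathbb E\psi_b(y,v)$.

*Step 3: Summing the errors.* If $d$ refers to the laws of $z_h$, apply Lemma 1 to those laws using the second bound in (16). If $d$ refers to point masses, apply it using the first bound, and then use (8). In either case,
$$\sum_k\big|\mathbb E^ke_{f^k,h}(z_{k,h})\big|\le C\ell\big(\sqrt{d\beta U_h}+db\beta\big).$$
By (5) and (16), the right side also bounds $\sum_{t<k}\bar e_{t,h}(f^k)$ for every $k$. Summing over $h$ and using (12),
$$R+A\le C\ell\Big(\sqrt{d\beta H(\Lambda+R+H\beta)}+dH\sqrt{\beta(R+A+\beta)}\Big).$$
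Solving this inequality gives $R+A\le C\ell\sqrt{d\beta H\Lambda}+C\ell^2d^2H^2\beta$. ∎

### B.5 Proof of Theorem 4 (One long trajectory)

We first show that a bounded process with little upward drift has small quadratic variation.

**Lemma 3.** *Let $X_t,X_t'\in[-1,1]$ be $\mathcal H_t$- and $\mathcal H_{t+1}$-measurable, respectively. Put $u_t=X_t-\mathbb E_tX_t'$, $\zeta_t=\mathbb E_tX_t'-X_t'$ and $m_n=1+|\{t<n:X_{t+1}\ne X_t'\}|$. With probability at least $1-3e^{-\beta}$, for all $n$,*
$$\sum_{t\le n}\big(|u_t|+\mathbb E_t\zeta_t^2+\zeta_t^2\big)\le C\Big(\sum_{t\le n}(u_t)_-+m_n+\beta\Big).$$

*Proof.* Write $U=\sum|u_t|$ and $S=\sum\mathbb E_t\zeta_t^2$. Telescoping gives $\sum(X_t-X_t')\le2m_n$ and $\sum(X_t'^2-X_t^2)\le m_n$. Since $u_t=X_t-X_t'-\zeta_t$, inequality (7) with $\eta=1/8$ gives
$$U\le2\sum(u_t)_-+2m_n+S/8+8\beta .$$
Next, $\mathbb E_t\zeta_t^2\le\mathbb E_tX_t'^2-X_t^2+2|u_t|$ and $\operatorname{Var}_t(X_t'^2)\le4\mathbb E_t\zeta_t^2$. Applying (7) to $\mathbb E_tX_t'^2-X_t'^2$ gives
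$$S\le S/2+8\beta+m_n+2U .$$
Together these inequalities bound $U$ and $S$ as claimed. Then (8) bounds $\sum\zeta_t^2$. ∎

To prove the theorem, divide all rewards, values and gains by $4B$. Work on the event of Theorem 1 and those used below, and fix $n$. Let $f_t$ be the hypothesis in use at time $t$. It passes on $[t_0-1]$ and $[t_0,t-1]$, so it is plausible. Define $R$, $A$ and $\Gamma$ as in Theorem 1.

The sequence $J_{f_t}$ is nonincreasing and at least $J_{f^*}$. By Proposition 1(a), at most $R$ epochs are completed by time $n$. With $\Delta_t(f)=V_f(x_t)-Q_f(z_t)\ge0$, every $f$ satisfies
$$V_f(x_t)-V_f(x_{t+1})=\Delta_t(f)+r_t-J_f\tau_t+e_f(z_t)+\xi_t(f).\tag{17}$$
We apply Lemma 3 three times. Each time, $X_t$ and $X_t'$ are the values of one function at $x_t$ and $x_{t+1}$.

First take the function $V_{f^*}$. By (17), $\zeta_t=\xi_t(f^*)$ and $(u_t)_-\le|J^*\tau_t-r_t|+2/T$. Hence
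$$\Lambda_n\le C(L_n+\beta).\tag{18}$$

Next take $V_{f^*}-V_{f_t}$. Then $m_n\le1+R$ and $u_t=G_t+e_{f^*}(z_t)-e_{f_t}(z_t)$, where
$$G_t=\Delta_t(f^*)+(J_{f_t}-J_{f^*})\tau_t\ge0 .$$
Thus $\sum(u_t)_-\le R+1$, and the bound on $\sum|u_t|$ gives
$$\sum_{t\le n}G_t\le C(R+\beta).\tag{19}$$

Finally take $V_f-V_{f^*}$, for every fixed $f$. If $f=f_t$ and $s<t$, then $J_f\le J_{f_s}$, so (17) gives
$$(u_s)_-\le G_s+|e_f(z_s)|+1/T,\qquad\zeta_s=\xi_s(f)-\xi_s(f^*).$$
Together with (19), this shows that $\Gamma\le C(R+A+\beta)$.

Substituting this bound and (18) in Theorem 1 and solving,
$$R+A\le C\ell\sqrt{d\beta L_n}+C\ell^2d^2\beta .$$
Summing (17) for $f^*$ and using (19),
$$\sum_{t\le n}(J^*\tau_t-r_t)\le C(R+\beta)+\sum_{t\le n}\xi_t(f^*).$$
By (7) with $\eta=1/(4j)$ for all $j\in[T]$, the last sum is at most $C(\sqrt{\beta\Lambda_n}+\beta)$. Applying (18) and undoing the scaling completes the proof. ∎

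### B.6 Proof of Corollary 1 (Linear models)

In the supremum norm, any subset of the unit ball of a $D$-dimensional function space contains an $\epsilon$-net of size at most $(1+2/\epsilon)^D$. Its eluder dimension at scale $1/T$ is $O(D\log(2DT))$. The latter is the bound of Russo and Van Roy (2013) for linear classes, applied in an Auerbach basis. Thus $d,\beta=\tilde O(D)$ in each case below.

For (a), let $\mathcal F_h$ be a $1/(KH)$-net of the linear functions with values in $[0,(H-h+1)/H]$. These classes are Bellman complete, and Theorem 3 applies.

For (b), adjoin the constants to the linear space. It then contains $Q^*$, as well as the mean residual of every linear hypothesis. Let $\mathcal F$ be a $1/T$-net of the linear pairs $(Q,J)$ bounded by $B$, and let $\mathcal G$ be a $1/T$-net of the unit ball. Apply Theorem 4 with $L_T\le T$.

For (c), choose the functions $Q_f$ and the class $\mathcal G$ in the same way outside the goal. Set them to zero at the goal, and put $J_f=V_f(x_1)$. All residuals then vanish at the goal, so completeness holds.

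Let $n$ be the smaller of $T$ and the time of the $K$-th visit to the goal. Let $c$ be the total cost up to time $n$, and let $Z=\sum_{t\le n}(J^*\tau_t-r_t)$. Then $c\le Z+BK$ and $L_n\le Z+2BK$. Theorem 4 therefore gives
$$Z\le Z_0:=C\ell B\sqrt{d\beta K}+C\ell^2d^2B\beta .$$
Also $c_{\min}(n-K)\le BK+Z_0$, and $Z_0$ grows only polylogarithmically in $T$. Taking $T$ to be a sufficiently large polynomial in $K$, $B$, $D$, $1/c_{\min}$ and $\log(2/p)$ forces $n<T$. All $K$ episodes are then completed, and $Z$ is their regret. ∎
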